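\documentclass[11pt,draftcls,onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dfz}{\triangleq}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Graph Learning over Partially Observed Diffusion Networks: A Short Proof by Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work concerns the recovery of the subgraph that links the probed nodes of a diffusion network when the remaining nodes are hidden. For Erd\H{o}s-R\'enyi graphs whose mean degree grows faster than the logarithm of the network size, Matta, Santos and Sayed proved that the Granger, one-lag and residual estimators achieve {\em universal local structural consistency}, and they computed the bias and the identifiability gap of each. We give a short, self-contained proof of their theorem, with the same hypotheses and the same constants. It rests on three observations: $i)$ all three estimators can be read from a single linear equation; $ii)$ this equation is a {\em contraction} in a suitably weighted maximum norm; and $iii)$ a combination of three explicit matrices solves it up to a small error. Probability enters only through the binomial tail bound. The argument treats sparse and dense graphs together and also yields a rate of convergence.
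\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{he} signal recorded at a node of a large network reflects both its direct links and many indirect paths, most of which may run through nodes that are never observed. Graph learning under {\em partial observability} asks whether the direct links among the observed nodes can still be identified.

For linear diffusion over an Erd\H{o}s-R\'enyi graph, the main theorem of Matta, Santos and Sayed~\cite[Theorem~2]{MSS} gives a precise answer. After rescaling, the off-diagonal entries of three natural matrix estimators gather around two values, one for the connected pairs and one for the disconnected pairs. This article proves that theorem by a short argument, which uses none of the lemmas in~\cite{MSS}.

\section{Overview of the Problem}
Let $d$ be the typical degree of a node. A link then carries a weight of order $1/d$, so every off-diagonal entry of an estimator must be located to within $o(1/d)$. Two difficulties arise. In a dense graph the indirect paths also contribute a term of order $1/d$, which must be computed. Moreover, the diagonal entries can be of order one, with fluctuations much larger than $1/d$, and matrix products mix them with the off-diagonal entries.

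We handle both difficulties by measuring the diagonal on the scale $1$ and the other entries on the scale $1/d$. With the right relative weight, multiplication by the combination matrix is a strict contraction. It is then enough to write down a candidate for each estimator and to check that it nearly satisfies the defining equation.

\section{Related Work}
Methods for the case in which every node is observed are reviewed in~\cite{Mateos}. We discuss here only the results closest to ours.

\subsection{Graph Learning under Partial Observability}
The Granger estimator was analyzed over sparse random graphs in~\cite{tomo,tomo2}. The theorem considered here was established in~\cite{MSS} and is surveyed in~\cite{survey}. Its proof occupies five appendices of~\cite{MSS}, and we know of no other. That proof bounds the entries of matrix powers from above and below, first for the combination matrix and then for a block of its square. It uses twelve recursively defined random sequences and the limits of fourteen pairs of extremal random variables.

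Subsequent work changes the model or the estimator. Preferential attachment graphs are treated in~\cite{Cirillo}. The difference between the one-lag and three-lag correlation matrices is proposed in~\cite{Chen} and studied under colored noise in~\cite{Santos}. That difference is exactly proportional to the combination matrix in our setting, but this fact does not settle the behavior of the three estimators of~\cite{MSS}.

\subsection{Entrywise Approximation of Correlation Matrices}
For a binary Markov chain on a directed Erd\H{o}s-R\'enyi graph, Chevallier and Ost~\cite{CO} show that the one-lag covariance is entrywise close to a multiple of the interaction matrix plus a constant. They do so by finding an approximate eigenvector for a Stein equation, which is close in spirit to our use of an approximate solution. Block models are covered in~\cite{Coelho}. These results concern dense graphs without self-weights of order one, and they do not address the Granger estimator.

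Our tools are classical. Contraction in weighted maximum norms is standard in the study of iterative methods~\cite{BT}. For a strongly regular graph, the span of the identity, adjacency and all-ones matrices is closed under multiplication~\cite{GR}. Counting degrees and common neighbors is a basic test of pseudo-randomness~\cite{Thomason,CGW}, and both counts appear in~\cite{MSS}. The form of our candidate solution is also suggested by the bounds in~\cite[Appendix~B]{MSS}, and our equation for the Granger estimator is a rearrangement of the error formula in~\cite{tomo}.

\subsection{Main Advances}
The consistency theorem and its constants are due to~\cite{MSS}. What is new here is the proof.

{---} One linear equation, Eq.~(\ref{eq:fixed}), covers the three estimators.

{---} One contraction inequality, Eq.~(\ref{eq:contr}), replaces the recursions on matrix powers, the paired upper and lower bounds, and the summation of the error series.

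{---} One concentration estimate serves for both sparse and dense graphs. It gives an explicit error rate for any set of probed nodes.

\subsection{Outline}
Sections~\ref{sec:dyn}--\ref{sec:est} recall the setting of~\cite{MSS}, and Sec.~\ref{sec:main} states the theorem. The complete proof is in the three appendices.

\vspace*{5pt}
{\em Notation}. Random quantities are printed in bold, and their realizations in normal font. The node set is $\cN=\{1,\ldots,N\}$. A set $\cS\subseteq\cN$ has size $S$ and complement $\cS'$. The block of $M$ with rows and columns in $\cS$ is $[M]_{\cS}$, and blocks keep the indices of the original matrix. We write $\|M\|_{\infty}$ for the largest absolute row sum and $\|M\|_{\max}$ for the largest absolute entry.

\section{Dynamical Graph System}
\label{sec:dyn}
The outputs of the $N$ nodes evolve as
\begin{equation}
\boxed{\bm{y}_n=A\,\bm{y}_{n-1}+\sigma\,\bm{x}_n}
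\end{equation}
Here $\sigma>0$, the inputs $\bm{x}_i(n)$ are i.i.d.\ with mean zero and variance one, and the {\em combination matrix} $A$ is nonnegative and stable. Only the outputs in a set $\cS$ are recorded. For symmetric $A$, the limits of $\E[\bm{y}_n\bm{y}_n^{\top}]$ and $\E[\bm{y}_n\bm{y}_{n-1}^{\top}]$ as $n\to\infty$ are, respectively,
\begin{equation}
R_0=\sigma^2\sum_{k=0}^{\infty}A^{2k}=\sigma^2(I-A^2)^{-1},\qquad R_1=AR_0.
\label{eq:R}
\end{equation}
In particular, $R_0$ is positive definite.

\section{Random Graph Model}
The adjacency matrix $\bm{G}\sim\mathscr{G}(N,p_N)$ is symmetric, with zero diagonal and independent Bernoulli$(p_N)$ entries above the diagonal. It is independent of the inputs. The set $\cS$ is chosen before the graph is drawn. We work in the {\em uniform concentration regime}:
\begin{equation}
p_N=\omega_N\frac{\log N}{N}\to p,\qquad \omega_N\to\infty,\qquad \frac{S}{N}\to\xi.
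\label{eq:regime}
\end{equation}
Both $p=0$ (sparse graphs) and $p>0$ (dense graphs) are allowed. The degree of node $i$ is $\bm{d}_i=1+\sum_{\ell}\bm{g}_{i\ell}$, and the extreme degrees are $\bm{d}_{\min}$ and $\bm{d}_{\max}$.

\begin{assumption}[Regular diffusion matrices]
\label{assum}
The nonnegative matrix $\bm{A}$ is a function of $\bm{G}$, is symmetric, and satisfies, for fixed $0<\kappa\le\rho<1$,
\begin{equation}
\boxed{
\sum_{\ell=1}^N\bm{a}_{i\ell}=\rho,\qquad
\frac{\kappa}{\bm{d}_{\max}}\,\bm{g}_{ij}\le\bm{a}_{ij}\le\frac{\kappa}{\bm{d}_{\min}}\,\bm{g}_{ij}\quad(i\ne j)
}
\label{eq:regular}
\end{equation}
We set $\zeta\dfz\rho-\kappa$.~\hfill$\square$
\end{assumption}

\section{Consistent Graph Learning}
Let $\widehat{\bm{A}}_{\cS}$ be an estimator with entries $\widehat{\bm{a}}_{ij}$. Over the distinct $i,j\in\cS$ with $\bm{g}_{ij}=0$, let $\underline{\bm{\delta}}_N$ and $\overline{\bm{\delta}}_N$ be the smallest and largest entries. Define $\underline{\bm{\Delta}}_N$ and $\overline{\bm{\Delta}}_N$ in the same way over the pairs with $\bm{g}_{ij}=1$. These four numbers are the {\em margins}.\footnote{Margins over an empty class of pairs may be assigned arbitrarily~\cite{MSS}. We give them their target values in Definition~\ref{def}. For $p<1$ and $\xi>0$, a class is empty with vanishing probability.}

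\begin{definition}[Universal local structural consistency~\cite{MSS}]
\label{def}
The estimator has this property, with scaling sequence $s_N$, bias $\eta$ and identifiability gap $\Gamma>0$, if $s_N\underline{\bm{\delta}}_N$ and $s_N\overline{\bm{\delta}}_N$ tend in probability to $\eta$, while $s_N\underline{\bm{\Delta}}_N$ and $s_N\overline{\bm{\Delta}}_N$ tend in probability to $\eta+\Gamma$.~\hfill$\square$
\end{definition}

Equivalently, the maximum of $|s_N\widehat{\bm{a}}_{ij}-\eta-\Gamma\bm{g}_{ij}|$ over distinct $i,j\in\cS$ tends to zero in probability.

\section{Matrix Estimators}
\label{sec:est}
Let $\bm{R}_0$ and $\bm{R}_1$ be the matrices~(\ref{eq:R}) associated with $\bm{A}$. The Granger, one-lag and residual estimators use only their observable blocks:
\begin{equation}
\widehat{\bm{A}}^{\textnormal{(Gra)}}_{\cS}=[\bm{R}_1]_{\cS}([\bm{R}_0]_{\cS})^{-1},\qquad
\widehat{\bm{A}}^{\textnormal{(1-lag)}}_{\cS}=[\bm{R}_1]_{\cS},\qquad
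\widehat{\bm{A}}^{\textnormal{(res)}}_{\cS}=[\bm{R}_1]_{\cS}-[\bm{R}_0]_{\cS}.
\label{eq:estimators}
\end{equation}

\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{2.2}
\begin{tabular}{l|c|c}
Estimator & Bias $\eta$ & Identifiability gap $\Gamma$\\
\hline\hline
Granger &
$\displaystyle \kappa^2p\,\frac{(2\rho-\kappa)(1-\xi)}{1-(\rho^2-2\rho\kappa\xi+\kappa^2\xi)}$ & $\kappa$\\[6pt]
\hline
one-lag &
$\displaystyle \sigma^2\kappa^2p\,\frac{\rho+2\zeta+\rho\zeta^2}{(1-\rho^2)(1-\zeta^2)^2}$ &
$\displaystyle \sigma^2\kappa\,\frac{1+\zeta^2}{(1-\zeta^2)^2}$\\[6pt]
\hline
residual &
$\displaystyle -\frac{\sigma^2\kappa^2p}{(1+\rho)(1+\zeta)^2}$ &
$\displaystyle \frac{\sigma^2\kappa}{(1+\zeta)^2}$\\[6pt]
\hline
\end{tabular}
\vspace*{5pt}
\caption{The constants in Theorem~\ref{th}, with $\zeta=\rho-\kappa$.}
\label{tab}
\end{center}
\end{table}

\section{Achievability of Universal Local Structural Consistency}
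\label{sec:main}
The first assertion below is~\cite[Theorem~2]{MSS}. The second is the quantitative form that our proof delivers.

\begin{theorem}[Universal local structural consistency]
\label{th}
Under~(\ref{eq:regime}) and Assumption~\ref{assum}, each estimator in~(\ref{eq:estimators}) achieves universal local structural consistency with $s_N=Np_N$ and with the bias and gap given in Table~\ref{tab}.

More precisely, let $\eta_N$ be the bias evaluated at $(p_N,S/N)$ in place of $(p,\xi)$. There is a constant $C=C(\rho,\kappa,\sigma)$ such that, if $N\ge3$ and $\omega_N\ge C$, then with probability at least $1-4/N$,
\begin{equation}
\boxed{
\max_{\substack{i,j\in\cS\\ i\ne j}}
\big|Np_N\,\widehat{\bm{a}}_{ij}-\eta_N-\Gamma\,\bm{g}_{ij}\big|\le\frac{C}{\sqrt{\omega_N}}
}
\label{eq:main}
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:proof}. It uses two lemmas: Appendix~\ref{app:counts} counts degrees and common neighbors, and Appendix~\ref{app:action} describes multiplication by $\bm{A}$.
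\end{IEEEproof}

\begin{remark}[Origin of the gap and the bias]
In the norm of Appendix~\ref{app:action}, the combination matrix is close to $\zeta I+\kappa\,\bm{G}/(Np_N)$. Distinct nodes have roughly the same number of common neighbors, so the square of $\bm{G}/(Np_N)$ is close to a constant matrix. Multiplication by $\bm{A}$ therefore nearly preserves the span of the identity, adjacency and all-ones matrices. The coefficient of the adjacency matrix produces the gap, and that of the all-ones matrix produces the bias.~\hfill$\square$
\end{remark}

\begin{remark}[Scope]
The bound~(\ref{eq:main}) places no condition on the size of $\cS$, so the endpoints $\xi=0$ and $\xi=1$ are included. It also holds for any deterministic graph that obeys the counts~(\ref{eq:counts}), since nothing else about the graph is used.~\hfill$\square$
\end{remark}

\section{Concluding Remarks and Open Issues}
The consistency theorem of~\cite{MSS} follows from a contraction inequality and an approximate solution with three coefficients. Like that theorem, our result concerns the exact correlation matrices. The passage to finitely many samples is the subject of~\cite[Theorems~1 and~3]{MSS} and is not revisited here.

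Two extensions lie outside the present argument. If $\omega_N$ stays bounded, the errors in the counts~(\ref{eq:counts}) no longer vanish. If the graph is directed, the closed form of $R_0$ in~(\ref{eq:R}) is lost, and with it the equation on which the proof is built.

\begin{appendices}

\section{Degrees and Common Neighbors}
\label{app:counts}
Throughout the appendices, $N\ge3$ and
\begin{equation}
d\dfz Np_N,\qquad \epsilon\dfz\omega_N^{-1/2}=\sqrt{(\log N)/d},
\end{equation}
so that $1/d\le\epsilon^2$. The set $\cT$ is either $\cN$ or $\cS'$, and $\tau\dfz T/N$.

\begin{lemma}[Uniform counts]
\label{lem:counts}
Let $\epsilon\le1/3$. With probability at least $1-4/N$, for both choices of $\cT$ and all distinct $i,j\in\cN$,
\begin{equation}
\Big|\frac1d\sum_{\ell\in\cT}\bm{g}_{i\ell}-\tau\Big|\le4\epsilon,\qquad
\Big|\frac1d\sum_{\ell\in\cT}\bm{g}_{i\ell}\bm{g}_{\ell j}-p_N\tau\Big|\le4\epsilon.
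\label{eq:counts}
\end{equation}
\end{lemma}
\begin{IEEEproof}
The two sums are binomial variables. Their means are at most $d$, and differ from $d\tau$ and $dp_N\tau$, respectively, by at most $2\le\epsilon d$. A binomial variable $\bm{b}$ with mean $\mu$ satisfies, for $t>0$~\cite[Theorem~2.1]{JLR},
\begin{equation}
\P[|\bm{b}-\mu|\ge t]\le2\exp\Big(-\frac{t^2}{2(\mu+t/3)}\Big).
\end{equation}
For $t=3\epsilon d\le d$ and $\mu\le d$, this is at most $2e^{-3\epsilon^2d}=2N^{-3}$. There are at most $2N^2$ sums, and the union bound gives the claim.
\end{IEEEproof}

\section{Multiplication by the Combination Matrix}
\label{app:action}
From now on we fix a graph satisfying~(\ref{eq:counts}). The constants in $O(\cdot)$ depend only on $\rho$ and $\kappa$, and $\epsilon$ is assumed smaller than a constant of the same kind.

Consider matrices with rows indexed by $\cN$ and columns indexed by $\cS$. Let $Q$, $U$ and $J$ consist of the columns in $\cS$ of $I$, of $G/d$, and of the matrix with all entries $1/N$, respectively. Equip these $N\times S$ matrices with the norm
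\begin{equation}
\boxed{
\|M\|_{\star}\dfz\max\Big\{K\max_{j\in\cS}|m_{jj}|,\;\; d\max_{i\ne j}|m_{ij}|\Big\},\qquad K\dfz\frac{4}{1-\rho}
}
\end{equation}
and write $M\approx M'$ when $\|M-M'\|_{\star}=O(\epsilon)$. For small $\epsilon$ we have $d\ge K$, and hence $\|M\|_{\star}\le d\,\|M\|_{\max}$. Let $P$ be the $N\times N$ diagonal matrix that keeps the rows in $\cT$ and sets the others to zero. Clearly $\|PM\|_{\star}\le\|M\|_{\star}$.

\begin{lemma}[Contraction and multiplication rules]
\label{lem:action}
For every $N\times S$ matrix $M$,
\begin{equation}
\|AM\|_{\star}\le\frac{1+\rho}{2}\,\|M\|_{\star}.
\label{eq:contr}
\end{equation}
Moreover, for both choices of $\cT$ and for $Y\in\{U,J\}$,
\begin{equation}
AQ\approx\zeta Q+\kappa U,\qquad APY\approx\zeta PY+\kappa\tau J.
\label{eq:rules}
\end{equation}
\end{lemma}
\begin{IEEEproof}
By~(\ref{eq:counts}) with $\cT=\cN$, every degree equals $d\,(1+O(\epsilon))$. Then~(\ref{eq:regular}) gives $a_{ij}=(\kappa+O(\epsilon))\,g_{ij}/d$ for $i\ne j$, and the row sums give $a_{ii}=\zeta+O(\epsilon)$. Thus
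\begin{equation}
A=\zeta I+\frac{\kappa}{d}\,G+E,\qquad \|E\|_{\infty}=O(\epsilon),\qquad \max_{i\ne j}|e_{ij}|=O(\epsilon/d).
\label{eq:decomp}
\end{equation}
In particular, for small $\epsilon$ we have $d\,a_{ij}\le2$ whenever $i\ne j$.

To prove~(\ref{eq:contr}), let $\|M\|_{\star}=1$. All entries of $M$ are at most $1/K$ in absolute value, and $A$ is nonnegative with row sums $\rho$. Hence $K|[AM]_{jj}|\le\rho$. For $i\ne j$,
\begin{equation}
d\,|[AM]_{ij}|\le d\,a_{ij}|m_{jj}|+\sum_{\ell\ne j}a_{i\ell}\,d\,|m_{\ell j}|\le\frac2K+\rho=\frac{1+\rho}{2}.
\end{equation}

The first rule in~(\ref{eq:rules}) states that $EQ\approx0$, which follows from~(\ref{eq:decomp}). For the second, note that the entries of $PY$ lie in $[0,1/d]$, so $\|EPY\|_{\star}\le d\,\|E\|_{\infty}\|PY\|_{\max}=O(\epsilon)$. It remains to check that $GPY/d\approx\tau J$. The $(j,j)$ entries of both sides are $O(1/d)=O(\epsilon)$. For $i\ne j$, the counts~(\ref{eq:counts}) show that
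\begin{equation}
[GPU]_{ij}=\frac1d\sum_{\ell\in\cT}g_{i\ell}g_{\ell j}
\qquad\textnormal{and}\qquad
[GPJ]_{ij}=\frac{p_N}{d}\sum_{\ell\in\cT}g_{i\ell}
\end{equation}
are both within $4\epsilon$ of $p_N\tau=d\,[\tau J]_{ij}$, as required.
\end{IEEEproof}

Consequently, the relation $\approx$ is preserved under left multiplication by $A$ or $P$, and under linear combinations with bounded coefficients. Taking $\cT=\cN$ in~(\ref{eq:rules}) gives
\begin{equation}
AU\approx\zeta U+\kappa J,\qquad AJ\approx\rho J.
\label{eq:rulesN}
\end{equation}

\section{Proof of Theorem~\ref{th}}
\label{app:proof}
Since $\eta_N\to\eta$ and $\omega_N\to\infty$, the first assertion follows from~(\ref{eq:main}). By Lemma~\ref{lem:counts}, it suffices to prove~(\ref{eq:main}) for our fixed graph.

\subsection{One Equation for the Three Estimators}
Define
\begin{equation}
X\dfz
\begin{cases}
R_0Q/\sigma^2,&\cT=\cN,\\
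R_0Q\,([R_0]_{\cS})^{-1},&\cT=\cS'.
\end{cases}
\end{equation}
Because $R_1=AR_0$, the Granger estimator is $Q^{\top}AX$ with $\cT=\cS'$. The one-lag and residual estimators are $\sigma^2Q^{\top}AX$ and $\sigma^2Q^{\top}(AX-X)$ with $\cT=\cN$. In both cases,
\begin{equation}
\boxed{X=Q+PA^2X}
\label{eq:fixed}
\end{equation}
For $\cT=\cN$, this is the identity $(I-A^2)R_0=\sigma^2I$. For $\cT=\cS'$, the rows of $X$ in $\cS$ form the identity matrix, so $X=Q+PX$. In addition, $P(I-A^2)X=\sigma^2PQ\,([R_0]_{\cS})^{-1}=0$ since $PQ=0$, and~(\ref{eq:fixed}) follows.

\subsection{An Approximate Solution}
For bounded coefficients $\alpha,\beta,\gamma$ to be chosen, put
\begin{equation}
\overline{X}\dfz\alpha Q+P(\beta U+\gamma J),\qquad\theta\dfz\beta+\gamma.
\end{equation}
Applying~(\ref{eq:rules}), and then multiplying by $A$ once more and using~(\ref{eq:rulesN}), we get
\begin{align}
A\overline{X}&\approx\zeta\overline{X}+\kappa\alpha\,U+\kappa\tau\theta\,J,
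\label{eq:AX}\\
A^2\overline{X}&\approx\zeta^2\overline{X}+2\zeta\kappa\alpha\,U+\big[\kappa^2\alpha+\kappa(\rho+\zeta)\tau\theta\big]J.
\end{align}
Now match the coefficients of $Q$, $PU$ and $PJ$, recalling that $PQ=Q$ if $\cT=\cN$ and $PQ=0$ if $\cT=\cS'$. We find that $\overline{X}\approx Q+PA^2\overline{X}$ provided
\begin{equation}
\alpha=
\begin{cases}
(1-\zeta^2)^{-1},&\cT=\cN,\\
1,&\cT=\cS',
\end{cases}
\qquad
\begin{aligned}
(1-\zeta^2)\beta&=2\zeta\kappa\alpha,\\
(1-\zeta^2)\gamma&=\kappa^2\alpha+\kappa(\rho+\zeta)\tau\theta.
\end{aligned}
\label{eq:coeff}
\end{equation}
Adding the last two equations, and using $\kappa(2\zeta+\kappa)=\kappa(\rho+\zeta)=\rho^2-\zeta^2$, gives
\begin{equation}
\theta=\frac{(\rho^2-\zeta^2)\,\alpha}{1-\zeta^2-\tau(\rho^2-\zeta^2)}.
\label{eq:theta}
\end{equation}
The denominator is at least $1-\rho^2$, so~(\ref{eq:coeff}) has a solution that is bounded uniformly in $\tau$. With this choice, subtracting from~(\ref{eq:fixed}) yields $X-\overline{X}\approx PA^2(X-\overline{X})$. By~(\ref{eq:contr}),
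\begin{equation}
\|X-\overline{X}\|_{\star}\le\Big(\frac{1+\rho}{2}\Big)^2\|X-\overline{X}\|_{\star}+O(\epsilon).
\end{equation}
Since $\rho<1$, we conclude that
\begin{equation}
\boxed{X\approx\overline{X},\qquad AX\approx A\overline{X}}
\label{eq:close}
\end{equation}

\subsection{Biases and Gaps}
For $i\ne j$, the entries of $dQ$, $dU$ and $dJ$ are $0$, $g_{ij}$ and $p_N$. To obtain~(\ref{eq:main}), we therefore only have to identify the coefficient of $U$ with $\Gamma$, and $p_N$ times the coefficient of $J$ with $\eta_N$.

{\em Granger estimator}. Here $\cT=\cS'$, $\alpha=1$ and $\tau=1-S/N$. The rows of $\overline{X}$ in $\cS$ form the identity matrix. Thus~(\ref{eq:AX}) and~(\ref{eq:close}) give $\Gamma=\kappa$ and $\eta_N=p_N\kappa\tau\theta$. Substituting~(\ref{eq:theta}), with $\rho^2-\zeta^2=\kappa(2\rho-\kappa)$, we get
\begin{equation}
\eta_N=\kappa^2p_N\,\frac{(2\rho-\kappa)(1-S/N)}{1-\rho^2+\kappa(2\rho-\kappa)\,S/N},
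\end{equation}
which is the first row of Table~\ref{tab}.

{\em One-lag estimator}. Here $\cT=\cN$, $\tau=1$ and $\alpha=(1-\zeta^2)^{-1}$. The last equation in~(\ref{eq:coeff}) becomes $(1-\rho^2)\gamma=\kappa^2\alpha+\kappa(\rho+\zeta)\beta$, so the coefficients of $U$ and $J$ in $X$ are
\begin{equation}
\beta=2\zeta\kappa\alpha^2,\qquad
\gamma=\kappa^2\alpha^2\,\frac{1+2\rho\zeta+\zeta^2}{1-\rho^2}.
\label{eq:R0coeff}
\end{equation}
By~(\ref{eq:AX}), their coefficients in $AX$ are
\begin{equation}
\kappa\alpha+\zeta\beta=\kappa\alpha^2(1+\zeta^2),\qquad
\kappa\beta+\rho\gamma=\kappa^2\alpha^2\,\frac{\rho+2\zeta+\rho\zeta^2}{1-\rho^2}.
\label{eq:R1coeff}
\end{equation}
Multiplying by $\sigma^2$ gives the second row of Table~\ref{tab}.

{\em Residual estimator}. Subtracting~(\ref{eq:R0coeff}) from~(\ref{eq:R1coeff}), the coefficients of $U$ and $J$ in $AX-X$ are
\begin{equation}
\kappa\alpha^2(1-\zeta)^2=\frac{\kappa}{(1+\zeta)^2},\qquad
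-\kappa^2\alpha^2\,\frac{(1-\rho)(1-\zeta)^2}{1-\rho^2}=-\frac{\kappa^2}{(1+\rho)(1+\zeta)^2}.
\end{equation}
Multiplying by $\sigma^2$ gives the third row and completes the proof.~\hfill$\blacksquare$

\end{appendices}

\end{document}
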